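\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\sn}{{\rm sn}\,}

\begin{document}

\begin{center}
\huge{\bf Several Fermi levels, finite-gap condensates, and an obstacle problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\noindent
\begin{small}
We determine all minimizers of the large $N$ grand potential of the massless Gross--Neveu models with arbitrarily many chemical potentials, at every temperature and without an ansatz for the condensate. They are finite-gap potentials with a uniquely determined spectrum, and the number of gaps is at most the number of Fermi levels. This bound is sharp, periodic minimizers need not exist, and there are no first order transitions. In particular, the thermal Hartree--Fock problem of the two-component model is solved by elliptic functions.
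\end{small}
\vspace{1ex}

\noindent
Subject Classification (MSC 2020): 81T40, 34L40, 30C20, 35R35

\section{The Gross--Neveu model with several chemical potentials}
\label{sec1}

Let $X$ be a compact metric space with a continuous flow $(\tau_x)_{x\in\R}$ and an ergodic probability measure, and let $\langle\cdot\rangle$ denote the mean. A continuous function $\Delta\colon X\to\C$ is called a \emph{condensate}, and the functions $x\mapsto\Delta(\tau_x\xi)$, $\xi\in X$, are its \emph{realizations}. The space $X$ is not fixed, so that constant, periodic, almost periodic and disordered profiles are all admitted. Every realization defines a self-adjoint Dirac operator with the eigenvalue equation
\begin{equation}
\label{dirac}
f_1'=izf_1-i\Delta f_2,\qquad f_2'=-izf_2+i\overline{\Delta}f_1 .
\end{equation}
We write $u(z)$ for the Lyapunov exponent of (\ref{dirac}), i.e.\ the almost sure exponential growth rate of its fundamental matrix, and put $m:=\frac12\langle|\Delta|^2\rangle$.

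Fix \emph{Fermi levels} $\mu_1,\ldots,\mu_n\in\R$, weights $\nu_1,\ldots,\nu_n>0$ with sum $1$, and a temperature $T>0$. Put $\omega_l:=(2l+1)\pi T$ and $T_c:=e^{\gamma}/\pi$, where $\gamma$ is Euler's constant. The \emph{grand potential} of a condensate is
\begin{equation}
\label{Psi}
\Psi(\Delta):=\frac m\pi\log\frac T{T_c}+2T\sum_{j=1}^n\nu_j\sum_{l=0}^\infty\Big(\omega_l+\frac m{\omega_l}-u(\mu_j+i\omega_l)\Big).
\end{equation}
We will see that the terms of the series are nonnegative, and that $\Psi(\Delta)\in(-\infty,\infty]$ has a limit as $T\to0$. This limit defines $\Psi$ for $T=0$.

Formula (\ref{Psi}) is the Matsubara form of the large $N$ grand potential, per unit length and flavor, of the chiral Gross--Neveu model \cite{gn} in which a fraction $\nu_j$ of the flavors has chemical potential $\mu_j$. Here $u(\mu+i\omega)$ is the logarithm of the fermion determinant per unit length at frequency $\omega$. The coupling constant has been eliminated by setting the vacuum fermion mass equal to $1$, and the value $-\sum_j\nu_j\mu_j^2/(2\pi)-\pi T^2/6$ of the free gas has been subtracted. If only real condensates are admitted one obtains the model with discrete chiral symmetry, which we call the \emph{real model}. The same functionals describe the Peierls instability of a one-dimensional conductor. The \emph{thermal Hartree--Fock problem} asks for the minimizers of $\Psi$. Invariant measures that are not ergodic would give nothing new, since $\Psi$ is an average over the ergodic components.

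Finite-gap potentials entered this subject around 1980. We mention Belokolos \cite{bel} for the Schr\"odinger version of the problem, Krichever \cite{kri} for an integrable lattice version, and Brazovskii, Dzyaloshinskii and Kirova \cite{bdk} for spin-polarized states. For one chemical potential the accepted condensate of the chiral model is a plane wave \cite{st}, \cite{bdt}. That of the real model is a constant or an elliptic function; Schnetz, Thies and Urlichs \cite{stu1}, \cite{stu2} obtained it by minimizing within an explicit family and verifying self-consistency.

Much less is known for several chemical potentials. In \cite{several} the two-gap twisted kink crystal of Ba\c{s}ar and Dunne \cite{bd} is applied to the chiral model with more than one Fermi surface. Benini, Mamroud, Reis and Serone \cite{bmrs} introduced the \emph{two-component model}, i.e.\ the real model in which a chemical potential acts on only a part of the flavors, and obtained exact results at finite density. Thies \cite{thies} then constructed its phase diagram at positive temperature by a method that avoids the thermal Hartree--Fock problem. To our knowledge that problem has remained unsolved for the two-component model, and all the more for general $n$.

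In this paper we solve it for all $n$, $\mu_j$, $\nu_j$ and $T\geq0$, both for the chiral model (Theorem \ref{main}) and for the real model (Theorem \ref{realthm}). The central point is a sharp bound for the number of spectral gaps of a minimizer which is valid at all temperatures. We prepare the proof by replacing the condensate with a conformal map on which $\Psi$ depends linearly.

\section{Quasimomenta and comb domains}

We call a bounded integrable function $L\geq0$ on $\R$ \emph{admissible} if its \emph{quasimomentum}
\begin{equation}
\label{k}
k(z):=z+\frac1\pi\int_\R\frac{L(t)\,dt}{t-z}
\end{equation}
satisfies $\Re k'\geq0$ in the upper half-plane $\C_+$. In this case the measures $\Re k'(t+iy)\,dt$ converge vaguely to a measure $\rho\geq0$ as $y\to0$. The next lemma is the Dirac version of facts due to Johnson and Moser \cite{jm} and Kotani \cite{kot}; see \cite{hr} for Jacobi matrices. A proof is included in section \ref{lemmas}.

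\begin{lem}
\label{floquet}
For every condensate there is an admissible $L$ such that
\[u=\Im k\ \mbox{ in }\C_+,\qquad \int_\R L\,dt=\pi m,\qquad L\leq2\sqrt m .\]
If the realizations have period $p$, then $2\cos pk(z)$ is the trace of the monodromy matrix of {\rm(\ref{dirac})}.
\end{lem}

Inserting (\ref{k}) into (\ref{Psi}) we obtain by monotone convergence
\begin{equation}
\label{linear}
\Psi(\Delta)=\frac1{\pi^2}\int_\R LQ\,dt,\qquad Q(t):=\sum_{j=1}^n\nu_jq_T(t-\mu_j),
\end{equation}
where
\begin{equation}
\label{q}
q_T(t):=\log\frac T{T_c}+2\pi T\sum_{l=0}^\infty\Big(\frac1{\omega_l}-\frac{\omega_l}{t^2+\omega_l^2}\Big).
\end{equation}
Put also
\[q_0(t):=\log2|t|,\qquad p_T(t):=\frac1{4T\cosh^2(t/2T)}.\]
The following properties of these kernels are classical, and their verification is likewise deferred.

\begin{lem}
\label{kernel}
Let $T>0$.
\begin{enumerate}
\item[{\rm(i)}] $q_T$ is meromorphic in $\C$ and holomorphic for $|\Im z|<\pi T$. Moreover, $zq_T'(z)\to1$ as $z\to\infty$ in the closed strip $|\Im z|\leq\pi T$.
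\item[{\rm(ii)}] $q_T=q_0*p_T$ on $\R$.
\item[{\rm(iii)}] $q_T(t)-q_0(t)=r(t/T)$ with a fixed function $r\in L^1(\R)$ which is bounded from below. In particular, $q_T(t)\geq q_0(t/a)$ with an absolute constant $a\geq1$.
\end{enumerate}
\end{lem}

As $L$ is bounded, (iii) shows that (\ref{linear}) remains true for $T=0$.

A \emph{gap set} is a union $G$ of $g\geq0$ bounded open intervals with disjoint closures, the \emph{gaps}. We always write $E:=\R\setminus G$. By the Schwarz--Christoffel formula there is a conformal map $k_G(z)=z+O(1/z)$ of $\C_+$ onto a comb domain
\[\C_+\setminus\bigcup_{j=1}^g\,[\beta_j,\beta_j+ih_j],\qquad \beta_1<\ldots<\beta_g,\quad h_j>0,\]
which takes $E$ onto the real axis and the gaps onto the slits. The use of such maps in spectral theory goes back to Marchenko and Ostrovskii \cite{mo}. On $\R$ we write $k_G=\kappa_G+iL_G$. The function $L_G$ is admissible with quasimomentum $k_G$; it is positive on $G$ and vanishes on $E$. The function $\kappa_G$ is continuous, nondecreasing and equal to $\beta_j$ on the $j$-th gap, and $\rho=d\kappa_G$.

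The condensates belonging to these maps are known. The following statement combines the finite-gap theory of (\ref{dirac}), see \cite[Chapter 3]{gh}, with the Kotani-type theorem of De Concini and Johnson \cite{dcj}.

\begin{thm}
\label{finitegap}
For every gap set $G$ the finite-gap potentials with spectrum $E$ form a translation invariant $g$-dimensional torus $\mathcal T(G)$ of smooth quasi-periodic functions. For a condensate the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] its quasimomentum is $k_G$,
\item[{\rm(ii)}] its almost sure spectrum is $E$, and its Lyapunov exponent vanishes a.e.\ on $E$,
\item[{\rm(iii)}] almost all of its realizations belong to $\mathcal T(G)$.
\end{enumerate}
\end{thm}

Any ergodic measure on $\mathcal T(G)$ provides such a condensate. We have $\mathcal T(\emptyset)=\{0\}$. For $G=(c-M,c+M)$ the torus consists of the plane waves $Me^{i(2cx+\vartheta)}$, and in general its elements are given by theta functions.

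\section{Characterization of the minimizers}

Let $\Lambda$ be the Fourier multiplier with symbol $|\xi|$, and let
\[\mathcal E(v,\eta):=\frac1{2\pi}\int_\R\int_\R\frac{(v(s)-v(t))(\eta(s)-\eta(t))}{(s-t)^2}\,ds\,dt\]
be its bilinear form on the real space $H^{1/2}(\R)$. If $P_y$ denotes the Poisson kernel, then $\partial_y(P_y*v)=-\Lambda(P_y*v)$.

Let us first argue informally. Admissibility means $L\geq0$ and $\Lambda L\leq1$, so (\ref{linear}) is a linear program. If $\varphi\geq0$ and $\Lambda\varphi+Q\geq0$, then
\[\int LQ\,dt\geq-\int L\,\Lambda\varphi\,dt=-\int\varphi\,\Lambda L\,dt\geq-\int\varphi\,dt .\]
The best bound comes from the smallest such $\varphi$, which solves an obstacle problem. Equality should force $\Lambda L=1$ where $\varphi>0$ and $L=0$ elsewhere, and these conditions describe a comb. Since $\Lambda$ is nonlocal, however, the number of slits cannot be read off from the sign of $Q$. To control it we will use the poles of $Q$ nearest to the real axis.

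\begin{thm}
\label{main}
Let $T\geq0$. Among all nonnegative $v\in H^{1/2}(\R)$ with compact support the functional
\[J(v):=\frac12\,\mathcal E(v,v)+\int_\R Qv\,dt\]
has a unique minimizer $\varphi$. The interior $G$ of $\supp\varphi$ is a gap set, and the number of its gaps is at most the number of distinct Fermi levels. Every condensate satisfies
\[\Psi(\Delta)\geq-\frac1{\pi^2}\int_\R\varphi\,dt,\]
with equality if and only if almost all of its realizations belong to $\mathcal T(G)$.
\end{thm}

\begin{proof}
After merging equal levels we may assume that $\mu_1,\ldots,\mu_n$ are distinct. The argument is divided into five lemmas. The first two use standard comparison techniques for obstacle problems, cf.\ \cite{ks}, \cite{sil}. We call $b\in H^1(\R)$ a \emph{supersolution} if $b\geq0$ and $\Lambda b+Q\geq0$ a.e., and we put
\[K:=\bigcup_{j=1}^n\,[\mu_j-a,\mu_j+a]\]
with $a$ from Lemma \ref{kernel}.

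\begin{lem}
\label{obstacle}
The minimizer $\varphi$ exists, is unique and is supported in $K$. It is the smallest supersolution, and $\sigma:=\Lambda\varphi+Q$ satisfies $\sigma\varphi=0$ a.e.
\end{lem}

\begin{proof}
We begin with an explicit supersolution. Let $\varphi_0(t):=\sqrt{1-t^2}-|t|\arccos|t|$ for $|t|\leq1$ and $\varphi_0(t):=0$ otherwise. The function
\[\log\frac{2z}{z+\sqrt{z^2-1}}\]
belongs to the Hardy space $H^2(\C_+)$, and its imaginary part on $\R$ is $\varphi_0'$. Its real part is therefore $-\Lambda\varphi_0$. Since $|z+\sqrt{z^2-1}|\geq1$ we get $\Lambda\varphi_0+q_0\geq0$. By Lemma \ref{kernel}(iii),
\[b_0(t):=a\sum_{j=1}^n\nu_j\,\varphi_0\Big(\frac{t-\mu_j}a\Big)\]
is a supersolution with support in $K$.

Let $I\supset K$ be a bounded interval. On functions supported in $I$ the form $\mathcal E$ dominates a multiple of the squared $L^2$ norm, and $Q\in L^2(I)$. Hence $J$ has a unique minimizer $\varphi$ among the nonnegative functions supported in $I$, and for all such functions $v$
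\begin{equation}
\label{vi}
\mathcal E(\varphi,v-\varphi)+\int Q(v-\varphi)\,dt\geq0 .
\end{equation}
Let $b$ be a supersolution and $\eta:=(\varphi-b)_+$. The choice $v=\varphi-\eta$ gives $\mathcal E(\varphi,\eta)+\int Q\eta\,dt\leq0$, whereas $\mathcal E(b,\eta)+\int Q\eta\,dt\geq0$. Thus $\mathcal E(\eta,\eta)\leq\mathcal E(\varphi-b,\eta)\leq0$, which means $\varphi\leq b$. For $b=b_0$ we find $\supp\varphi\subset K$. Consequently $\varphi$ does not depend on $I$, and it is the unique minimizer in the whole class.

Now let $\eta\geq0$ be a smooth function with compact support. From (\ref{vi}) with $v=\varphi+\eta$ we get $\Lambda\varphi\geq-Q$ in the sense of distributions. For $v=(\varphi-\varepsilon\eta)_+$ we have $0\leq\varphi-v\leq\varepsilon\eta$, and taking the positive part does not increase $\mathcal E$. With $Q_-:=\max(-Q,0)$ this yields
\[0\leq J(v)-J(\varphi)\leq-\varepsilon\,\mathcal E(\varphi,\eta)+\frac{\varepsilon^2}2\mathcal E(\eta,\eta)+\varepsilon\int Q_-\eta\,dt .\]
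Letting $\varepsilon\to0$ we arrive at $-Q\leq\Lambda\varphi\leq Q_-$, so $\Lambda\varphi$ is locally in $L^2$. Since
\begin{equation}
\label{outside}
\Lambda\varphi(t)=-\frac1\pi\int\frac{\varphi(s)\,ds}{(s-t)^2},\qquad t\notin\supp\varphi,
\end{equation}
we even have $\Lambda\varphi\in L^2(\R)$, i.e.\ $\varphi\in H^1(\R)$. Hence $\varphi$ is a supersolution. Finally, $v=0$ and $v=2\varphi$ in (\ref{vi}) give $\int\sigma\varphi\,dt=0$.
\end{proof}

In particular $\varphi$ is continuous, and $U:=\{\varphi>0\}$ is an open subset of $G$. By (\ref{outside}) we have $Q\geq\sigma\geq0$ outside $\supp\varphi$. Therefore
\begin{equation}
\label{incl}
\{Q<0\}\subset G\subset K .
\end{equation}
For $T=0$ this includes the statement that all $\mu_j$ belong to $G$. Next we put
\[w(t):=\pi\sum_{j=1}^n\nu_jp_T(t-\mu_j)\quad(T>0),\qquad w:=\pi\sum_{j=1}^n\nu_j\delta_{\mu_j}\quad(T=0).\]
Then $Q=\frac1\pi\,q_0*w$ by Lemma \ref{kernel}(ii). As $\pi\Lambda\delta_0=q_0''$, it follows that $\Lambda w=Q''$.

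\begin{lem}
\label{convex}
The distribution $\varphi''+w$ is nonnegative.
\end{lem}

\begin{proof}
For $\varepsilon>0$ let $A_\varepsilon v(t):=\frac12(v(t+\varepsilon)+v(t-\varepsilon))$ and $\chi_\varepsilon(t):=\frac12(\varepsilon-|t|)_+$, so that $A_\varepsilon v-v=\chi_\varepsilon*v''$. The function $b:=A_\varepsilon\varphi+\chi_\varepsilon*w$ is nonnegative and belongs to $H^1(\R)$. Moreover,
\[\Lambda b+Q=A_\varepsilon\Lambda\varphi+\chi_\varepsilon*Q''+Q=A_\varepsilon\sigma\geq0 .\]
Lemma \ref{obstacle} gives $\varphi\leq b$, i.e.\ $\chi_\varepsilon*(\varphi''+w)\geq0$. It remains to divide by $\int\chi_\varepsilon\,dt$ and to let $\varepsilon\to0$.
\end{proof}

\begin{lem}
\label{finite}
$G$ is a gap set, $G\setminus U$ is finite, and $\sigma>0$ a.e.\ on $E$. If $T=0$, then every gap contains a Fermi level.
\end{lem}

\begin{proof}
First let $T=0$. On a component of $U$ without a Fermi level, $\varphi$ would be convex by Lemma \ref{convex}, positive, and zero at both endpoints. This is impossible. Hence $U$ has at most $n$ components, and $G$ arises by joining those with a common endpoint. On each component of $\R\setminus\supp\varphi$ the function $Q$ is strictly concave, and $\Lambda\varphi$ is concave by (\ref{outside}). So $\sigma$ is strictly concave and nonnegative there, and therefore positive.

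For $T>0$ we use a squaring argument known from the theory of equilibrium measures \cite{dkm}. Put
\[\Phi(z):=\frac1\pi\int\frac{\varphi(t)\,dt}{t-z},\qquad Z(z):=\Phi'(z)-Q(z),\qquad 0<\Im z<\pi T .\]
Since $\Phi'(\cdot+iy)=P_y*(-\Lambda\varphi+i\varphi')$, we have
\begin{equation}
\label{Z}
Z(\cdot+iy)\to-\sigma+i\varphi'\qquad\mbox{in }L^2_{\rm loc}(\R)\mbox{ as }y\to0 .
\end{equation}
Now $\sigma=0$ a.e.\ on $U$, and $\varphi'=0$ a.e.\ outside $U$. Hence $Z^2$ converges in $L^1_{\rm loc}(\R)$ to the real function $\sigma^2-\varphi'^2$. By the reflection principle, $Z^2$ extends to a holomorphic function $D$ in the strip $|\Im z|<\pi T$, and a.e.\ on $\R$
\[\sigma^2=\max(D,0),\qquad\varphi'^2=\max(-D,0).\]
Since $D(t)\to+\infty$ as $t\to\pm\infty$, the function $D$ has only finitely many real zeros. On an interval where $D>0$ we have $\sigma>0$ and thus $\varphi=0$. An interval where $D<0$ lies in $\supp\varphi$. So $G$ is a gap set, its endpoints are the real zeros of $D$ of odd order, and $\sigma>0$ a.e.\ on $E$.

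It follows that $Z$ is continuous up to $\R$, vanishes at the endpoints of the gaps, and continues analytically across all other real points. In particular $\varphi\in C^1(\R)$. At a point of $G\setminus U$ the function $\varphi$ has a minimum, so $D=-\varphi'^2=0$ there. Hence $G\setminus U$ is finite.
\end{proof}

\begin{lem}
\label{count}
The number $g$ of gaps is at most $n$.
\end{lem}

\begin{proof}
For $T=0$ this is contained in Lemma \ref{finite}. Let $T>0$ and $g\geq1$. We will count the real zeros of $Y:=Z'=\Phi''-Q'$ in two ways. By Lemma \ref{kernel}(i),
\begin{equation}
\label{infty}
zY(z)\to-1\qquad\mbox{as }z\to\infty,\quad0\leq\Im z\leq\pi T .
\end{equation}
Near a point $x\in\R$ the function $Y$ is the product of $(z-x)^{\alpha(x)}$ and a holomorphic function without zeros. If $x$ is an endpoint of a gap and $d$ is the order of $D$ at $x$, then $\alpha(x)=\frac d2-1\geq-\frac12$. At all other points $\alpha(x)$ is a nonnegative integer. By (\ref{infty}) only finitely many $\alpha(x)$ are nonzero.

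On a gap we have $Z=i\varphi'$. Both $\varphi$ and $\varphi'$ vanish at its endpoints, so Rolle's theorem gives an interior zero of $\varphi'$ and then two interior zeros of $Y$. Between two neighboring gaps $Z=-\sigma$ is real and vanishes at both ends, which gives one more zero of $Y$. Taking the $2g$ endpoints into account we obtain
\begin{equation}
\label{lower}
\sum_{x\in\R}\alpha(x)\geq2g+(g-1)-g=2g-1 .
\end{equation}

For an upper bound we look at the line $\Im z=\pi T$. Let
\[W(z):=\frac1\pi\int\frac{w(t)\,dt}{t-z},\qquad z\in\C_+ .\]
Since $Q=\frac1\pi\,q_0*w$, the boundary values of $W$ are $-Q'+iw$. The function $w$ is meromorphic in $\C$, and by analytic continuation
\[Y=(\Phi''+W)-iw\qquad\mbox{in }\C_+ .\]
The term in parentheses is holomorphic in $\C_+$. Its imaginary part is $P_y*(\varphi''+w)$, which is nonnegative by Lemma \ref{convex}. Furthermore,
\[w(t+i\pi T)=-\frac\pi{4T}\sum_{j=1}^n\frac{\nu_j}{\sinh^2((t-\mu_j)/2T)}<0 .\]
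Hence $Y$ has double poles at the $n$ points $\mu_j+i\pi T$, and $\Im Y>0$ on the rest of the line $\Im z=\pi T$. Along this line the branch $\arg Y\in(0,\pi)$ tends to $\pi/2$ on both sides of each pole.

We apply the argument principle to the rectangle $|\Re z|<R$, $0<\Im z<\pi T$, from which we remove half-discs of radius $\varepsilon$ around these poles and around the real points with $\alpha(x)\neq0$. Up to errors that vanish as $R\to\infty$ and $\varepsilon\to0$, the increments of $\arg Y$ along the positively oriented boundary are as follows.
\begin{itemize}
\item The real segments contribute $0$, because $Y^2$ is real and nonzero on them.
\item The half-circle around a real point $x$ contributes $-\pi\alpha(x)$.
\item The vertical sides contribute $0$ by (\ref{infty}).
\item The upper segments together contribute $-\pi$. Indeed, by (\ref{infty}) the branch $\arg Y\in(0,\pi)$ starts near $\pi$ at the right corner and ends near $0$ at the left corner.
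\item The half-circle around each of the $n$ double poles contributes $2\pi$.
\end{itemize}
As $Y$ has no poles inside, the total increment is nonnegative. Thus $\sum_x\alpha(x)\leq2n-1$, and (\ref{lower}) gives $g\leq n$.
\end{proof}

\begin{lem}
\label{dual}
Every admissible $L$ satisfies $\int LQ\,dt\geq-\int\varphi\,dt$. Equality is equivalent to
\begin{equation}
\label{slack}
L=0\ \mbox{ a.e.\ on }E\qquad\mbox{and}\qquad\rho(U)=0,
\end{equation}
and it holds if and only if $L=L_G$ a.e.
\end{lem}

\begin{proof}
We have $L,\Lambda\varphi\in L^2(\R)$ and $\Re k'(\cdot+iy)=1-\Lambda(P_y*L)$. Therefore
\[\int L\,\Lambda\varphi\,dt=\lim_{y\to0}\int\varphi\,\Lambda(P_y*L)\,dt=\int\varphi\,dt-\int\varphi\,d\rho .\]
With $Q=\sigma-\Lambda\varphi$ this becomes
\[\int LQ\,dt+\int\varphi\,dt=\int L\sigma\,dt+\int\varphi\,d\rho\geq0 .\]
By Lemmas \ref{obstacle} and \ref{finite}, $\sigma$ vanishes a.e.\ on $G$ and is positive a.e.\ on $E$. So the right hand side is zero exactly when (\ref{slack}) holds. This is the case for $L_G$.

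Conversely, assume (\ref{slack}) and put $v:=\Im(k-k_G)$. This is the Poisson integral of $L-L_G$, so it is bounded and tends to $0$ at the interior points of $E$. Since $\rho(U)=0$, the function $k'$ continues analytically across $U$ with purely imaginary values on $U$, and the same is true for $k_G'$. Hence $\partial_yv=0$ on $U$, and the even extension of $v$ is bounded and harmonic in $(\C\setminus\R)\cup U$. By Lemma \ref{finite} its boundary values vanish with finitely many exceptions. The extended maximum principle yields $v=0$, i.e.\ $L=L_G$.
\end{proof}

The assertions about $\varphi$ and $G$ are contained in Lemmas \ref{obstacle}, \ref{finite} and \ref{count}. Those about $\Psi$ follow from (\ref{linear}), Lemma \ref{dual} and Theorem \ref{finitegap}.
\end{proof}

As a check, let $n=1$ and $\mu_1=T=0$. Then $\varphi=\varphi_0$ and $G=(-1,1)$. Since $\int\varphi_0\,dt=\pi/4$, we recover the known vacuum energy $-1/(4\pi)$.

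\section{Consequences for the phase diagram}
\label{phase}

In this section the weights are fixed, and the parameter $P=(\mu_1,\ldots,\mu_n,T)$ varies in $\R^n\times[0,\infty)$. We write $G(P)$ for the gap set of Theorem \ref{main}, $L_P$ and $\kappa_P$ for the corresponding functions, and $\Psi_*(P)$ for the minimum of $\Psi$. The region without condensate is easily identified.

\begin{cor}
\label{normal}
The condensate $\Delta=0$ is a minimizer if and only if $Q\geq0$ on $\R$, and then there is no other one.
\end{cor}

\begin{proof}
If $Q\geq0$, then $0$ is a supersolution and $G=\emptyset$. Otherwise $G\neq\emptyset$ by (\ref{incl}).
\end{proof}

For the other phases we need to know how the comb depends on $P$.

\begin{lem}
\label{cont}
There is a constant $C_n$ such that $|\kappa_P(t)-t|\leq C_n$ for all $t$ and $P$. If $P_i\to P$, then $L_{P_i}\to L_P$ in the weak$^*$ topology of $L^\infty(\R)$, and $\kappa_{P_i}\to\kappa_P$ locally uniformly.
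\end{lem}

\begin{proof}
By (\ref{incl}) the set $G(P)$ has measure at most $2na$. Lemma \ref{floquet}, applied to a minimizer, gives $\pi m\leq4na\sqrt m$. So $m$ and $L_P$ are bounded in terms of $n$. If $t$ has distance at least $1$ from $K$, then $|\kappa_P(t)-t|\leq m$ by (\ref{k}). Every other point lies between two such points at distance at most $2n(a+1)$ from each other. The first assertion now follows from the monotonicity of $\kappa_P$.

Let $P_i\to P$. The functions $L_{P_i}$ are supported in a fixed bounded interval $I$, and the corresponding functions $Q_i$ tend to $Q$ in $L^1(I)$ by Lemma \ref{kernel}(iii). If $L$ is the weak$^*$ limit of a subsequence, then the quasimomenta converge locally uniformly in $\C_+$, so $L$ is admissible. From $\int L_{P_i}Q_i\,dt\leq\int L_PQ_i\,dt$ we get $\int LQ\,dt\leq\int L_PQ\,dt$, and Lemma \ref{dual} shows $L=L_P$. Thus the whole sequence converges, also weakly in $L^2(\R)$. The same is then true for the Hilbert transforms $\kappa_{P_i}(t)-t$. Finally, monotone functions that converge weakly to a continuous function converge locally uniformly.
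\end{proof}

\begin{cor}
\label{smooth}
The function $\Psi_*$ is continuously differentiable on $\R^n\times[0,\infty)$, and
\begin{equation}
\label{density}
\frac{\mu_j}\pi-\frac1{\nu_j}\frac{\partial\Psi_*}{\partial\mu_j}=\frac1\pi\int_\R\kappa_P(\mu_j+Ts)\,p_1(s)\,ds .
\end{equation}
The mean $\langle|\Delta|^2\rangle$ of a minimizer is continuous in $P$. In particular, there are no first order phase transitions.
\end{cor}

\begin{proof}
The function $F_P:=\pi^{-2}L_P*q_0$ has the derivative $F_P'(t)=(t-\kappa_P(t))/\pi$. For a second parameter $\tilde P=(\tilde\mu,\tilde T)$ put
\[\Psi_P(\tilde P):=\sum_{j=1}^n\nu_j\int_\R F_P(\tilde\mu_j+\tilde Ts)\,p_1(s)\,ds .\]
By Lemma \ref{kernel}(ii) this is the grand potential at $\tilde P$ of a minimizer for $P$. By Lemma \ref{cont} and dominated convergence, its gradient with respect to $\tilde P$ is jointly continuous in $(P,\tilde P)$. Minimality gives
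\[\Psi_{\tilde P}(\tilde P)-\Psi_{\tilde P}(P)\leq\Psi_*(\tilde P)-\Psi_*(P)\leq\Psi_P(\tilde P)-\Psi_P(P).\]
Both outer terms equal $\nabla\Psi_P(P)\cdot(\tilde P-P)+o(|\tilde P-P|)$. Hence $\Psi_*$ has the continuous gradient $\nabla\Psi_P(P)$, which yields (\ref{density}). The continuity of $\langle|\Delta|^2\rangle=\frac2\pi\int L_P\,dt$ follows from Lemma \ref{cont} and (\ref{incl}).
\end{proof}

The left hand side of (\ref{density}) is the fermion density $d_j$ of a flavor in the $j$-th group. For $T=0$ we get $\pi d_j=\kappa_P(\mu_j)$. In this case every Fermi level lies in a gap, and every gap contains a Fermi level. Thus \emph{at zero temperature the slits stand exactly at the Fermi momenta $\pi d_j$}. We show next that the positions of the slits can be prescribed freely, also at small positive temperatures.

\begin{cor}
\label{sharp}
Let $\beta_1<\ldots<\beta_n$. For all sufficiently small $T\geq0$ there are Fermi levels $\mu_1,\ldots,\mu_n$ for which the minimizers have exactly $n$ gaps and the slits stand at $\beta_1,\ldots,\beta_n$. If two of the $\beta_j$ are rationally independent, then no minimizer is periodic.
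\end{cor}

\begin{proof}
Fix $T\leq1$. By Lemma \ref{cont} the map with the components $\beta_j+\mu_j-\kappa_P(\mu_j)$ sends the cube $\{\mu\colon\max_j|\mu_j-\beta_j|\leq C_n\}$ continuously into itself. Brouwer's theorem provides a point of the cube with $\kappa_P(\mu_j)=\beta_j$ for all $j$. By (\ref{q}) and Lemma \ref{kernel}(ii) we have on this cube
\[Q(\mu_j)\leq\nu_j\log\frac T{T_c}+C\]
with $C$ independent of $T$. For small $T$ the right hand side is negative, so $\mu_j\in G$ by (\ref{incl}). Hence there is a slit at each $\beta_j$, and by Theorem \ref{main} there are no others.

Suppose that a minimizer has period $p$. The trace of the monodromy matrix is real on $\R$. By Lemma \ref{floquet}, $\cos p(\beta_j+iL_P)$ is therefore real on the $j$-th gap, where $L_P>0$. This forces $p\beta_j\in\pi\mathbb Z$ for all $j$.
\end{proof}

\section{Connection with the real model and elliptic functions}

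Let the condensate $\Delta=S$ be real. If $(f_1,f_2)$ solves (\ref{dirac}), then $(\overline f_1,-\overline f_2)$ solves it with $-\overline z$ in place of $z$. Hence $L$ is even, and $\Psi(S)$ does not change if each level $\mu_j$ is replaced by the two levels $\pm\mu_j$ with weights $\nu_j/2$. We regard these as the Fermi levels of the real model, and in this section $Q$, $\varphi$ and $G$ refer to them. By uniqueness $\varphi$ is even, so $G=-G$.

If $S$ has a bounded derivative, then $f_\pm:=f_1\mp if_2$ satisfy
\begin{equation}
\label{susy}
f_\pm'=\pm Sf_\pm+izf_\mp,\qquad-f_\pm''+(S^2\pm S')f_\pm=z^2f_\pm .
\end{equation}
For $z\neq0$ the passage from $(f_1,f_2)$ to $(f_\pm,f_\pm')$ is bounded with bounded inverse. So both Schr\"odinger potentials $S^2\pm S'$ have the Lyapunov exponent $u(z)$ at the energy $z^2$.

\begin{thm}
\label{realthm}
Let $T\geq0$. The minimum of $\Psi$ over all real condensates is attained and equals $-\pi^{-2}\int\varphi\,dt$. A real condensate is a minimizer if and only if almost all of its realizations belong to $\mathcal T(G)$. The number of gaps is at most the number of elements of $\{\pm\mu_1,\ldots,\pm\mu_n\}$.
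\end{thm}

\begin{proof}
In view of Theorem \ref{main} we only have to find one real condensate with (\ref{slack}). Let $V$ be a quasi-periodic finite-gap Schr\"odinger potential with spectrum $E^2:=\{t^2\colon t\in E\}$. Let $\Pi(x)$ be the product of its Dirichlet eigenvalues at $x$, one from each bounded gap of $E^2$. This is a smooth quasi-periodic function with a positive lower bound. The basic identity of finite-gap theory \cite[Chapter 1]{gh}, taken at energy $0$, reads
\[\tfrac12\Pi\Pi''-\tfrac14\Pi'^2-V\Pi^2=-c^2,\]
where $c^2\geq0$ is the product of the band edges of $E^2$. Hence the real quasi-periodic function $S:=(\frac12\Pi'+c)/\Pi$ satisfies $S^2+S'=V$.

The Lyapunov exponent of $V$ is continuous in $\C$, zero on $E^2$, harmonic elsewhere, and symmetric with respect to $\R$. By (\ref{susy}) the exponent $u$ of $S$ has boundary values $0$ on $E$, and $\partial_yu=0$ on $G$. This gives (\ref{slack}).
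\end{proof}

Consequently, Corollaries \ref{normal} and \ref{smooth} hold for the real model as well. For a single chemical potential at most two gaps remain, in agreement with the three phases found in \cite{stu1}. The two-component model of \cite{bmrs}, \cite{thies} has $n=2$ and $\mu_2=0$, and hence at most three Fermi levels. Its minimizers turn out to lie in the family that was used in \cite{stu2} for the massive model with one chemical potential.

\begin{cor}
In the two-component model, for all weights, all $\mu_1$ and all $T\geq0$, every minimizer is constant or, up to sign and translation, of the form
\begin{equation}
\label{elliptic}
S(x)=A\Big(\lambda^2\,\sn b\;\sn(Ax)\;\sn(Ax+b)+\frac{{\rm cn}\,b\;{\rm dn}\,b}{\sn b}\Big).
\end{equation}
Here $A>0$, the Jacobi functions have modulus $\lambda\in(0,1)$, and $0<b\leq\mathbf K(\lambda)$.
\end{cor}

\begin{proof}
The symmetric set $G$ has at most three gaps. For $g=0$ we have $S=0$, and for $G=(-M,M)$ we have $S=\pm M$. For $g=2$ and $g=3$ the set $E^2$ has exactly one bounded gap. By (\ref{susy}) the quasi-periodic potentials $V_\pm:=S^2\pm S'$ have the Lyapunov exponent $\Im k_G(z)$ at $z^2$. By the Thouless formula their spectrum is $E^2$, and the exponent vanishes there. Kotani's theorem \cite{kot} shows that they are reflectionless, so both are translates of the one-gap potential $2A^2\lambda^2\,{\rm sn}^2(Ax)+{\rm const}$ with this spectrum, cf.\ \cite{gh}. They are different since $S$ is not constant, and
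\[S=\frac{(V_++V_-)'}{2(V_+-V_-)} .\]
This quotient is evaluated in \cite[Section 2]{stu2}, with the result (\ref{elliptic}).
\end{proof}

With two nonzero chemical potentials, no family of periodic functions is large enough.

\begin{cor}
Let $0<\beta_1<\ldots<\beta_n$. For all sufficiently small $T\geq0$ there are $\mu_1,\ldots,\mu_n$ for which the minimizers of the real model have exactly $2n$ gaps, with slits at $\pm\beta_1,\ldots,\pm\beta_n$. If $n\geq2$ and $\beta_2/\beta_1$ is irrational, then none of them is periodic.
\end{cor}

\begin{proof}
We repeat the proof of Corollary \ref{sharp} with $P=(\mu,-\mu,T)$, $\mu\in\R^n$, and the constant $C_{2n}$. It produces slits at $\beta_1,\ldots,\beta_n$. The slits at $-\beta_j$ exist by symmetry, and Theorem \ref{realthm} excludes further ones. The argument against periodicity is unchanged.
\end{proof}

\section{Summary and open questions}

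Theorems \ref{main} and \ref{realthm} reduce the thermal Hartree--Fock problem to a strictly convex problem for one function on the energy axis. Its solution determines the spectrum, and the minimizers are the finite-gap potentials with that spectrum. By the bound on the number of gaps, $G$ can also be found by minimizing $\int L_GQ\,dt$ over at most two real variables per Fermi level. Our results concern the static mean field functional (\ref{Psi}); they say nothing about fluctuations at finite $N$.

We have not treated a bare fermion mass. In the real model it formally adds a negative point mass at the origin to $Q$. We expect that this costs at most one more gap, but Lemma \ref{convex} does not carry over as it stands. It would also be desirable to describe the boundaries between the regions with different numbers of gaps, and to decide how regular $\Psi_*$ is across them.

\section{Lemmas}
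\label{lemmas}

It remains to prove the two auxiliary statements of section 2.

\begin{proof}[Proof of Lemma \ref{floquet}]
Let $y=\Im z>0$ and $B:=\max|\Delta|$. By Weyl's theory, (\ref{dirac}) has solutions $f$ and $\tilde f$ which are square integrable at $+\infty$ and $-\infty$, respectively, and unique up to a factor. Every solution satisfies
\[(|f_1|^2-|f_2|^2)'=-2y\,(|f_1|^2+|f_2|^2).\]
Hence the Weyl functions $s:=f_2/f_1$ and $\tilde s:=\tilde f_1/\tilde f_2$ have modulus less than $1$. They are stationary in $x$, holomorphic in $z$, and solve
\begin{equation}
\label{riccati}
s'=-2izs+i\overline\Delta+i\Delta s^2,\qquad\tilde s'=2iz\tilde s-i\Delta-i\overline\Delta\tilde s^2 .
\end{equation}
In particular,
\begin{equation}
\label{modulus}
(|s|^2)'=4y|s|^2+2(1-|s|^2)\,\Im(\Delta s).
\end{equation}
If $2y|s|>B(1-|s|^2)$ at some point, then $|s|^2$ would grow from there on at a rate bounded from below, contrary to $|s|<1$. Thus $2y|s|\leq B(1-|s|^2)$. It follows that $|s|\leq B/(2y)$, and that $|s|$ stays away from $1$.

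We define $k(z):=z-\langle\Delta s\rangle$. Below we use twice that the bounded derivative of a bounded stationary function has mean zero. For $\log(1-|s|^2)$ this gives, by (\ref{modulus}),
\[\Im k(z)-y=2y\Big\langle\frac{|s|^2}{1-|s|^2}\Big\rangle\geq0 .\]
Since $f_1'/f_1=i(z-\Delta s)$, the ergodic theorem shows that $f$ decays at the exponential rate $\Im k$. The fundamental matrix has determinant $1$, so $u=\Im k$. In the periodic case the same formula shows that the monodromy matrix has the eigenvalues $e^{\pm ipk}$.

With $\dot s:=\partial_zs$, a direct computation from (\ref{riccati}) yields
\[\Big(\frac{\tilde s\,\dot s}{1-s\tilde s}\Big)'=-i\Delta\dot s-\frac{2is\tilde s}{1-s\tilde s}.\]
The function in parentheses is bounded by Cauchy's estimate. Taking means we get
\[k'(z)=1-\langle\Delta\dot s\rangle=\Big\langle\frac{1+s\tilde s}{1-s\tilde s}\Big\rangle,\]
and therefore $\Re k'>0$.

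For $z=iy$ the first equation in (\ref{riccati}) can be written as
\[s(x)=-i\int_0^\infty e^{-2yt}\,(\overline\Delta+\Delta s^2)(x+t)\,dt .\]
Hence $2ys\to-i\overline\Delta$ uniformly, and $y(k(iy)-iy)\to im$ as $y\to\infty$. By the Herglotz representation, $k(z)-z$ is the Cauchy transform of a nonnegative measure of mass $m$. If $m=0$ we are done. Otherwise we note that $u(t+iy)\leq y+m/y$, and that $u$ increases with $y$ because $\partial_yu=\Re k'$. So $u(t+iy)\leq2\sqrt m$ for $y\leq\sqrt m$. The measure has therefore a density $L/\pi$ with $0\leq L\leq2\sqrt m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
The partial fraction expansion of the digamma function $\psi$ and the value $\psi(\frac12)=-\gamma-2\log2$ turn (\ref{q}) into
\[q_T(z)=\log4\pi T+\frac12\,\psi\Big(\frac12+\frac{iz}{2\pi T}\Big)+\frac12\,\psi\Big(\frac12-\frac{iz}{2\pi T}\Big).\]
Together with $\psi'(\zeta)\sim1/\zeta$ for $\Re\zeta\geq0$ this proves (i). It also shows that $q_T(t)-q_0(t)=r(t/T)$ with $r:=q_1-q_0$. The function $r$ is continuous for $t\neq0$ and tends logarithmically to $+\infty$ at $0$. At infinity it is $O(t^{-2})$, since $\psi(\frac12+\zeta)=\log\zeta+O(\zeta^{-2})$. This proves (iii).

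The $l$-th term of the series in (\ref{q}) equals $\int_0^\infty e^{-\omega_l\xi}(1-\cos t\xi)\,d\xi$. Consequently,
\[q_T'(t)=\int_0^\infty\frac{\pi T\xi}{\sinh\pi T\xi}\,\sin t\xi\,d\xi .\]
The quotient under the integral is the Fourier transform of the probability density $p_T$, so the right hand side equals $(q_0*p_T)'(t)$. Both $q_T$ and $q_0*p_T$ are $\log2|t|+o(1)$ at infinity, and (ii) follows.
\end{proof}

\end{document}
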